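# Injectors exist in all finite groups for every soluble Fitting class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite group has an $\mathfrak X$-injector for every non-empty Fitting class $\mathfrak X$ of soluble groups. This answers Shemetkov's Problem 11.117 in the Kourovka Notebook. More generally, injectors exist for every Fitting set that satisfies a weak form of Cauchy's theorem, and every injector of a subnormal subgroup extends to an injector of the whole group. We also give a necessary condition for a Fitting class to have injectors in all finite groups, and show that it is sufficient for classes of quasinilpotent groups.

## 1. Introduction

All groups are finite. A *Fitting class* is a non-empty class of groups closed under taking normal subgroups and products of normal subgroups. A *Fitting set* of a group $G$ is a non-empty set $\mathcal F$ of subgroups of $G$ such that

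- if $T\trianglelefteq S\in\mathcal F$, then $T\in\mathcal F$;
- if $S,T\in\mathcal F$ normalize each other, then $ST\in\mathcal F$;
- if $S\in\mathcal F$ and $g\in G$, then $S^g\in\mathcal F$.

The subgroups of $G$ lying in a given Fitting class form a Fitting set.

A subgroup of $K\le G$ is *$\mathcal F$-maximal in $K$* if it is maximal among the members of $\mathcal F$ contained in $K$. An *$\mathcal F$-injector* of $H\le G$ is a subgroup $V\le H$ such that $V\cap K$ is $\mathcal F$-maximal in $K$ for every subnormal subgroup $K$ of $H$. We write $\operatorname{Inj}(H)$ for the set of these injectors. A Fitting class $\mathfrak X$ is *injective* if every group has an $\mathfrak X$-injector.

Sylow $p$-subgroups are the injectors for the class of $p$-groups. Fischer, Gaschütz and Hartley [6] proved that a soluble group has exactly one conjugacy class of injectors for each Fitting class. In 1990 Shemetkov asked whether existence survives when solubility is required of the class instead of the group.

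**Problem** [12, Problem 11.117]. *Let $\mathfrak X$ be a non-empty Fitting class of soluble groups. Does every finite non-soluble group have an $\mathfrak X$-injector?*

### Previous results

The positive results known to me restrict either the group or the class.

*Restrictions on the group.* Let $\pi$ be the set of primes dividing the orders of members of $\mathcal F$. Shemetkov proved existence and conjugacy of injectors when $G$ is $\pi$-soluble. Work of Guo and of Yang, Guo and Vorob'ev extends this to the case where $G/G_{\mathcal F}$ is $\pi$-soluble, with $G_{\mathcal F}$ the $\mathcal F$-radical; see [14, Theorem A] and [15, Theorem 1.3]. For classes with stronger closure properties in $\pi$-separable groups, see [1].

*Restrictions on the class.* Blessenohl and Laue [4] proved that the class of quasinilpotent groups is injective. Förster [7] and Iranzo and Pérez-Monasor [11] treated the class of nilpotent groups. Further injective families are collected in [3, §7.2]. The account of Shemetkov's problem in [15] records it as solved for the classes of nilpotent groups, soluble groups and soluble $\pi$-groups.

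*A negative result.* Salomon constructed a non-injective Fitting class; see [3, §7.1]. It contains non-soluble groups.

### New results

**Theorem A.** *Every Fitting class of soluble groups is injective.*

We prove a stronger statement. Say that a Fitting set or class $\mathcal F$ has the *Cauchy property* if

> **(C)** whenever $R\trianglelefteq T\in\mathcal F$, the group $T/R$ is simple, and a prime $p$ divides $|T/R|$, there is $P\in\mathcal F$ with $R<P\le T$ and $|P:R|=p$.

Groups of prime order count as simple. If $T/R$ has prime order, we can take $P=T$. So **(C) holds whenever all members of $\mathcal F$ are soluble**, and Theorem A is a special case of part (1) below.

**Theorem B.** *Let $G$ be any finite group and $\mathcal F$ a Fitting set of $G$ with property* (C).

1. *$G$ has an $\mathcal F$-injector.*
2. *If $N\trianglelefteq G$ and $U\in\operatorname{Inj}(N)$, then every $V\in\operatorname{Inj}(N_G(U))$ lies in $\operatorname{Inj}(G)$ and satisfies $V\cap N=U$.*
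3. *If $N$ is subnormal in $G$, then $\operatorname{Inj}(N)=\{V\cap N: V\in\operatorname{Inj}(G)\}$.*
4. *Let $1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_n=G$ and $V,W\in\operatorname{Inj}(G)$. If $(V\cap G_i)G_{i-1}=(W\cap G_i)G_{i-1}$ for $1\le i\le n$, then $V$ and $W$ are conjugate in $\langle V,W\rangle$.*

Some condition of Cauchy type is unavoidable.

**Theorem C.** *If a Fitting class $\mathfrak X$ is injective, then it contains the cyclic group $C_p$ for every prime $p$ dividing the order of a group in $\mathfrak X$. If $\mathfrak X$ consists of quasinilpotent groups, the converse holds.*

For example, the direct powers of any fixed non-abelian simple group form a non-injective Fitting class.

### The method

We follow Revin and Vdovin in using a Frattini argument, and one step resembles the argument by which they construct pronormal Hall subgroups [13, Lemma 16]. Given a $\pi$-Hall subgroup $H$ and a normal subgroup $B$, they pass to the normalizer of $H\cap B$. There $B$ is replaced by the $\pi$-separable group $N_B(H\cap B)$, and a conjugacy theorem becomes available although $B$ itself may have none.

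We make a similar move with an injector $R$ of a normal subgroup $B$. The group $N_B(R)/R$ need not satisfy any arithmetic restriction, but it contains no non-trivial member of the induced Fitting set. In Section 3 we show that such a subgroup behaves like a normal subgroup of coprime order. This gives a Frattini argument inside the normalizer, which is enough for the induction.

The one deep ingredient is the following theorem. It is due to Glauberman [8] for $p=2$. For odd $p$ it is due to Artemovich [2] and to Guralnick and Robinson [9], and depends on the classification of finite simple groups. See also [10].

**The $Z_p^*$-theorem.** *Let $P$ be a Sylow $p$-subgroup of a group $K$, and let $x\in P$ have order $p$. If $x^K\cap P=\{x\}$, then $[x,K]\le O_{p'}(K)$.*

We also use the Schur–Zassenhaus theorem, including its conjugacy statement.

## 2. Preliminaries

We use the following elementary facts about a Fitting set $\mathcal F$ of $G$; see [5, VIII.2].

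**(F1)** Each $H\le G$ has a largest normal $\mathcal F$-subgroup $H_{\mathcal F}$, and it contains every subnormal $\mathcal F$-subgroup of $H$.

**(F2)** If $V\in\operatorname{Inj}(G)$, then $V\in\mathcal F$, $V\ge G_{\mathcal F}$, and $V\cap K\in\operatorname{Inj}(K)$ for every subnormal $K$. Conversely, if $V$ is $\mathcal F$-maximal in $G$ and $V\cap K\in\operatorname{Inj}(K)$ for every proper normal subgroup $K$, then $V\in\operatorname{Inj}(G)$.

**(F3)** The members of $\mathcal F$ contained in $H\le G$ form a Fitting set of $H$. If $R\trianglelefteq H$ and $R\in\mathcal F$, then
$$\mathcal F/R=\{S/R: R\le S\le H,\ S\in\mathcal F\}$$
is a Fitting set of $H/R$.

Both constructions in (F3) plainly preserve (C). Subgroups and quotients of this kind always carry these Fitting sets. Our inductions run over all groups and all Fitting sets satisfying the stated hypotheses.

The next lemma is standard. We include a proof to make clear that it needs no solubility.

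**Lemma 1.** *Let $R\trianglelefteq G$, $R\in\mathcal F$ and $R\le V\le G$. Then $V\in\operatorname{Inj}(G)$ if and only if $V/R\in\operatorname{Inj}(G/R)$.*

*Proof.* The forward implication is immediate from the definitions.

Suppose $V/R\in\operatorname{Inj}(G/R)$, and let $K=K_0\trianglelefteq K_1\trianglelefteq\dots\trianglelefteq K_n=G$. Then $V\cap K\in\mathcal F$, since it is subnormal in $V\in\mathcal F$. Let $V\cap K\le W\le K$ with $W\in\mathcal F$.

Put $R_i=R\cap K_i$. Then $W$ normalizes each $R_i$, and $R_0\le W$. Since $WR_i\le K_i$, we have $[R_{i+1},WR_i]\le R\cap K_i=R_i$. Hence
$$W=WR_0\trianglelefteq WR_1\trianglelefteq\dots\trianglelefteq WR_n=WR.$$
By (F1), $WR\in\mathcal F$. Now
$$V\cap KR=(V\cap K)R\le WR\le KR,$$
and $KR/R$ is subnormal in $G/R$. Therefore $WR=V\cap KR$, and so $W=V\cap K$. ∎

## 3. Normal subgroups without $\mathcal F$-subgroups

Call a subgroup *$\mathcal F$-free* if it contains no non-trivial member of $\mathcal F$.

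**Throughout this section, $\mathcal F$ is a Fitting set of $G$ with property (C), and $M$ is an $\mathcal F$-free normal subgroup of $G$.**

For $S\in\mathcal F$ we have $S\cap M\trianglelefteq S$, so $S\cap M=1$. Our hypothesis passes to normalizers in the following way.

> $(*)$ Let $R\in\mathcal F$, $H=N_G(R)$ and $M_1=M\cap H$. Then $M_1R/R$ is an $\mathcal F/R$-free normal subgroup of $H/R$.

Indeed, if $R\le W\le M_1R$ and $W\in\mathcal F$, then $W=(W\cap M_1)R=R$.

**Lemma 2.**

(a) *Let $X\in\mathcal F$ have prime order $p$, and let $P$ be a $p$-subgroup with $X\le P\le XM$. Then $X$ is the only non-trivial $\mathcal F$-subgroup of $P$.*

(b) *Let $S\in\mathcal F$ be simple, and let $\pi$ be the set of primes dividing $|S|$. Then $[S,M]\le O_{\pi'}(M)$. In particular, $S\,O_{\pi'}(M)\trianglelefteq SM$.*

*Proof.* (a) Every subgroup of $P$ is subnormal, so every $\mathcal F$-subgroup of $P$ lies in $P_{\mathcal F}$. Since $P_{\mathcal F}\cap M=1$, we have $|P_{\mathcal F}|\le|XM:M|=p$. Thus $P_{\mathcal F}=X$.

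(b) Let $p\in\pi$. By (C), $S$ has a subgroup $X=\langle x\rangle\in\mathcal F$ of order $p$. Let $P$ be a Sylow $p$-subgroup of $XM$ containing $X$.

Suppose $g\in XM$ and $x^g\in P$. Then $X^g=X$ by (a). Since $XM/M$ is abelian, $x^{-1}x^g\in X\cap M=1$. So the $Z_p^*$-theorem applies in $XM$ and gives
$$[x,M]\le O_{p'}(XM)=O_{p'}(M).$$
Thus $C_S(M/O_{p'}(M))$ is a non-trivial normal subgroup of $S$, and so equals $S$. Therefore
$$[S,M]\le\bigcap_{p\in\pi}O_{p'}(M)=O_{\pi'}(M).\qquad∎$$

The next lemma plays the part of Hartley's lemma [5, VIII.2.8] in the soluble theory.

**Lemma 3 (conjugacy).** *If $S,T\in\mathcal F$ and $SM=TM$, then $S$ and $T$ are conjugate under $M\cap\langle S,T\rangle$.*

*Proof.* It suffices to prove conjugacy under $M$. Indeed, we can then apply that statement in $J=\langle S,T\rangle$, where $S(M\cap J)=SM\cap J=T(M\cap J)$.

Put $K=SM=TM$, so that $S\cong K/M\cong T$. We use induction on $|S|$, the case $S=1$ being trivial.

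*Case 1: $S$ has prime order $p$.* Some $K$-conjugate of $S$ lies in a Sylow $p$-subgroup of $K$ containing $T$. By Lemma 2(a), this conjugate is $T$. Since $K=SM$, the conjugating element can be taken in $M$.

*Case 2: $S$ is non-abelian simple.* Let $\pi$ be the set of primes dividing $|S|$, and put $O=O_{\pi'}(M)$. By Lemma 2(b), $K/O=SO/O\times M/O$. Hence
$$C_{K/O}(M/O)=SO/O\times Z(M/O),$$
and the derived subgroup of this centralizer is $SO/O$. The same holds with $T$ in place of $S$, so $SO=TO$. By Schur–Zassenhaus, $S$ and $T$ are conjugate under $O$.

*Case 3: $S$ has a normal subgroup $R$ with $1<R<S$.* The subgroup $R_1=T\cap RM$ is normal in $T$, and $R_1M=RM$. By induction, after replacing $T$ by an $M$-conjugate, we may assume $R_1=R$.

Then $S,T\le H=N_G(R)$. With $M_1=M\cap H$ we have $SM_1=K\cap H=TM_1$. By $(*)$ and induction, $S/R$ and $T/R$ are conjugate under $M_1R/R$. So $S$ and $T$ are conjugate under $M_1$. ∎

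**Lemma 4 (commuting lifts).** *Let $S,T\in\mathcal F$ satisfy $[S,T]\le M$ and $SM\cap TM=M$. Then $[S,T^m]=1$ for some $m\in M$.*

*Proof.* The statement is symmetric in $S$ and $T$, and its hypotheses are preserved when $T$ is replaced by an $M$-conjugate. We use induction on $|S||T|$, and may assume $S\ne1\ne T$.

*Case 1: one of the two groups, say $S$, is not simple.* Choose $R\trianglelefteq S$ with $1<R<S$. By induction applied to $R$ and $T$, we may assume $[R,T]=1$. Then $TR\in\mathcal F$, and both $S$ and $TR$ lie in $H=N_G(R)$.

Put $M_1=M\cap H$. Then $[S,T]\le M_1$, and Dedekind's law gives
$$SM_1\cap TRM_1\le H\cap (SM\cap TM)R=H\cap MR=M_1R.$$
By $(*)$, induction applies to the subgroups $S/R$ and $TR/R$ of $H/R$. It gives $m\in M_1$ with $[S,T^m]\le R$. Also $[S,T^m]\le M$, so $[S,T^m]\le R\cap M=1$.

*Case 2: $S$ and $T$ are simple.* Let $\pi$ and $\rho$ be the sets of primes dividing $|S|$ and $|T|$ respectively. Put
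$$K=STM,\qquad A=S\,O_{\pi'}(M),\qquad B=T\,O_{\rho'}(M).$$
Since $[S,T]\le M$, the set $K$ is a subgroup in which $SM$ and $TM$ are normal.

By Lemma 3, every $K$-conjugate of $S$ is an $M$-conjugate of $S$. The Frattini argument gives $K=N_K(S)M$. Clearly $N_K(S)$ normalizes $A$, and $M$ normalizes $A$ by Lemma 2(b). Thus $A\trianglelefteq K$, and similarly $B\trianglelefteq K$.

Put $D=A\cap B$. Then $D\trianglelefteq K$ and $[S,T]\le D$. Also $D\le SM\cap TM=M$, so
$$D=(A\cap M)\cap(B\cap M)=O_{\pi'}(M)\cap O_{\rho'}(M).$$
Hence $|D|$ is coprime to $|S||T|$. Moreover $STD$ is a subgroup, and $STD/D=SD/D\times TD/D$.

By Schur–Zassenhaus, $D$ has a complement $E$ in $STD$. Then
$$E=(E\cap SD)\times(E\cap TD),$$
and the two factors are complements to $D$ in $SD$ and $TD$ respectively. So they equal $S^a$ and $T^b$ for some $a,b\in D$. Thus $[S,T^{ba^{-1}}]=1$. ∎

**Lemma 5.** *Let $Y\le G$, and suppose that every $\mathcal F$-subgroup of $G$ has an $M$-conjugate contained in $Y$. Then $\operatorname{Inj}(Y)\subseteq\operatorname{Inj}(G)$.*

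*Proof.* We use induction on $|G|$. Let $V\in\operatorname{Inj}(Y)$.

Suppose $V\le W\in\mathcal F$, and choose $m\in M$ with $W^m\le Y$. The subgroups $V$ and $V^m$ lie in $Y$, and $VM=V^mM$. By Lemma 3, $V^{my}=V$ for some $y\in Y$. Then $V\le W^{my}\le Y$, so $V=W^{my}$. Comparing orders gives $V=W$. Thus $V$ is $\mathcal F$-maximal in $G$.

Now let $K$ be a proper normal subgroup of $G$, and let $T\le K$ lie in $\mathcal F$. Some $M$-conjugate $T^m$ lies in $Y$, and hence in $Y\cap K$. By Lemma 3, $T$ and $T^m$ are conjugate under $M\cap K$. So the triple $(K,\,M\cap K,\,Y\cap K)$ satisfies the hypotheses of the lemma. By (F2) and induction,
$$V\cap K\in\operatorname{Inj}(Y\cap K)\subseteq\operatorname{Inj}(K).$$
By (F2), $V\in\operatorname{Inj}(G)$. ∎

## 4. Proof of Theorem B

We prove part (2) first.

### Part (2)

We use induction on $|G|$. Put $H=N_G(U)$ and let $V\in\operatorname{Inj}(H)$. Since $U$ is a normal $\mathcal F$-subgroup of $H$, we have $U\le V$.

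Suppose $V\le W\in\mathcal F$. Then $U\le W\cap N\in\mathcal F$, so $W\cap N=U$. Hence $W\le H$, and therefore $W=V$. This shows that $V$ is $\mathcal F$-maximal in $G$ and that $V\cap N=U$.

By (F2), it remains to show that $V\cap K\in\operatorname{Inj}(K)$ for each proper normal subgroup $K$ of $G$. Fix such a $K$ and put
$$R=U\cap K,\qquad G^*=N_G(R),\qquad L=K\cap G^*,\qquad M=N\cap K\cap G^*,\qquad Y=K\cap H.$$
Since $K\trianglelefteq G$, we have $H\le G^*$. So $R\le Y\le L$, and also $R\le M\le L$.

By (F2), $R\in\operatorname{Inj}(N\cap K)$. In particular $R$ is $\mathcal F$-maximal in $M$. Thus $M/R$ is an $\mathcal F/R$-free normal subgroup of $G^*/R$.

*Claim: every $\mathcal F/R$-subgroup of $L/R$ has an $M/R$-conjugate in $Y/R$.*

Let $R\le T\le L$ with $T\in\mathcal F$. The normal subgroups $N\cap G^*$ and $L$ of $G^*$ contain $U$ and $T$ respectively, and their intersection is $M$. Therefore
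$$[U,T]\le M\qquad\text{and}\qquad UM\cap TM=M.$$
Lemma 4, applied to $U/R$ and $T/R$ in $G^*/R$, gives $m\in M$ with $[U,T^m]\le R\le U$. So $T^m\le K\cap N_G(U)=Y$. This proves the claim.

Since $Y\trianglelefteq H$, we have $V\cap K=V\cap Y\in\operatorname{Inj}(Y)$. By Lemma 1, $(V\cap K)/R\in\operatorname{Inj}(Y/R)$. By the claim and Lemma 5, $(V\cap K)/R\in\operatorname{Inj}(L/R)$. By Lemma 1 again,
$$V\cap K\in\operatorname{Inj}(L)=\operatorname{Inj}(N_K(R)).$$
Finally, apply the induction hypothesis to the group $K$, its normal subgroup $N\cap K$, and the injector $R$ of $N\cap K$. It gives $V\cap K\in\operatorname{Inj}(K)$. ∎

### Part (1)

We use induction on $|G|$. If $G$ is $\mathcal F$-free, then $1$ is an injector.

Otherwise, let $K_0$ be minimal among the subnormal subgroups of $G$ that are not $\mathcal F$-free. Let $U_0$ be $\mathcal F$-maximal in $K_0$, so that $U_0\ne1$. Every proper subnormal subgroup $K$ of $K_0$ is $\mathcal F$-free. Hence $U_0\cap K=1$, and this is $\mathcal F$-maximal in $K$. Thus $U_0\in\operatorname{Inj}(K_0)$.

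Choose a series $K_0\trianglelefteq K_1\trianglelefteq\dots\trianglelefteq K_n=G$. Suppose that $i<n$ and that $1\ne U_i\in\operatorname{Inj}(K_i)$ has been constructed. Put $H_i=N_{K_{i+1}}(U_i)$. Since $|H_i/U_i|<|G|$, the group $H_i/U_i$ has an injector $U_{i+1}/U_i$ by induction. By Lemma 1, $U_{i+1}\in\operatorname{Inj}(H_i)$. By part (2), $1\neq U_{i+1}\in\operatorname{Inj}(K_{i+1})$.

After $n$ steps we obtain $U_n\in\operatorname{Inj}(G)$. This proves part (1), and with it **Theorem A**. ∎

### Part (3)

One inclusion is (F2). For the other, let $U_0\in\operatorname{Inj}(N)$ and $N=K_0\trianglelefteq\dots\trianglelefteq K_n=G$. By part (1) we can successively choose $U_{i+1}\in\operatorname{Inj}(N_{K_{i+1}}(U_i))$. By part (2), $U_{i+1}\in\operatorname{Inj}(K_{i+1})$ and $U_{i+1}\cap K_i=U_i$. So $U_n\in\operatorname{Inj}(G)$ and $U_n\cap N=U_0$. ∎

### Part (4)

This statement is modelled on Wielandt's theorem that maximal $\pi$-subgroups with the same projections on the factors of a subnormal series are conjugate.

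We use induction on $n$, the case $n=0$ being trivial. Put $N=G_{n-1}$ and $U=V\cap N$. By (F2) and induction, $(W\cap N)^y=U$ for some $y\in\langle V\cap N,W\cap N\rangle$.

Then $V$ and $W^y$ contain $U$ and lie in $H=N_G(U)$. Also $VN=WN=W^yN$. With $M=N\cap H$ we get
$$VM=VN\cap H=W^yM.$$
Since $U$ is $\mathcal F$-maximal in $N$, the normal subgroup $M/U$ of $H/U$ is $\mathcal F/U$-free. By Lemma 3 in $H/U$, the subgroups $V$ and $W^y$ are conjugate in $\langle V,W^y\rangle$. As $y\in\langle V,W\rangle$, the result follows. ∎

## 5. Proof of Theorem C

### Necessity

Suppose that $p$ divides the order of some group in $\mathfrak X$, but $C_p\notin\mathfrak X$. Choose $L\in\mathfrak X$ of least order divisible by $p$. We construct a group with no $\mathfrak X$-injector.

Let $I$ be the augmentation ideal of $\mathbb F_pL$. The cocycle $g\mapsto g-1$ defines a class $\delta\in H^1(L,I)$. This class is non-zero. Otherwise there would be $v\in I$ with $(g-1)v=g-1$ for all $g\in L$, and $1-v$ would be an $L$-fixed element of augmentation $1$. But the fixed elements of $\mathbb F_pL$ are the multiples of $\sum_{g\in L}g$, and these have augmentation $0$ because $p$ divides $|L|$.

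Let $M=I\otimes_{\mathbb F_p}I$ be the outer tensor product, a module for $L\times L$. By the Künneth formula over a field, the cross product
$$\delta\times\delta\in H^2(L\times L,M)$$
is non-zero. Its restrictions to $L\times1$ and $1\times L$ vanish, because $\delta$ restricts to zero on the trivial subgroup. The corresponding extension
$$1\to M\to G\to L\times L\to1$$
therefore does not split, while the preimages $N_1,N_2\trianglelefteq G$ of the two direct factors do split over $M$. Let $L_i\cong L$ be a complement to $M$ in $N_i$.

Suppose that $V$ is an $\mathfrak X$-injector of $G$. The subgroup $V\cap M$ is an elementary abelian $p$-group in $\mathfrak X$, so it is trivial. Hence $V_i=V\cap N_i$ embeds in $L$.

If $V_i$ were a $p'$-group, then Schur–Zassenhaus in $MV_i$ would make it conjugate to $L_i\cap MV_i$. It would then lie properly in a conjugate of $L_i$, contrary to its $\mathfrak X$-maximality in $N_i$. So $p$ divides $|V_i|$, and the choice of $L$ gives $|V_i|=|L|$.

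Thus $MV\ge N_1N_2=G$. So $V$ is a complement to $M$ in $G$, a contradiction.

### Sufficiency for quasinilpotent classes

Suppose that $\mathfrak X$ consists of quasinilpotent groups and satisfies the stated condition. By Theorem B, it is enough to verify (C).

Let $R\trianglelefteq T\in\mathfrak X$ with $T/R$ non-abelian simple, and let $p$ divide $|T/R|$. The group $T$ is the central product of its Fitting subgroup and its components. So it has a component $Q\not\le R$, and then $T=QR$ and $[Q,R]=1$. Choose a $p$-element $x\in Q$ whose image in $T/R$ has order $p$.

A Fitting class containing $C_p$ contains all $p$-groups [5, IX.1.9], so $\langle x\rangle\in\mathfrak X$. Hence $P=R\langle x\rangle$ is a product of two normal $\mathfrak X$-subgroups. Thus $P\in\mathfrak X$ and $|P:R|=p$. ∎

## 6. Remarks

**Conjugacy and pronormality cannot be added to Theorem A.** The nilpotent injectors of $A_5$ are its Sylow subgroups of orders $3$, $4$ and $5$, so injectors need not be conjugate.

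For pronormality, take the example in [13, Remark 1]. Let $G$ be the extension of $A=\mathrm{GL}_3(2)$ by the inverse-transpose automorphism, and let $\mathfrak X$ be the class of $\{2,3\}$-groups. The $\mathfrak X$-maximal subgroups of $A$ form two classes of self-normalizing subgroups isomorphic to $S_4$, and $G$ interchanges these classes. An injector $V$ of $G$ normalizes $V\cap A$, so it is one of these subgroups. None of them is pronormal in $G$, and none satisfies $G=AN_G(V)$. So the Frattini argument in our proof is available only after passing to a normalizer.

**Non-soluble classes with property (C).** A *Fischer class* is a Fitting class $\mathfrak X$ such that $P\in\mathfrak X$ whenever $R\trianglelefteq T\in\mathfrak X$ and $P/R$ is a nilpotent subgroup of $T/R$. Every Fischer class, and so every subgroup-closed Fitting class, satisfies (C) by Cauchy's theorem. All four parts of Theorem B therefore apply to these classes. For Fischer classes and quasinilpotent classes, the existence statement overlaps with results collected in [3, §7.2], and I claim no priority for those cases.
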